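# Generalized t-t′-J model: exact bounds on the single-particle spectrum for electrons and holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest energy of one carrier at a given momentum is studied in the generalized $t$-$t'$-$J$ model with isotropic exchange on the square lattice. The hopping amplitudes are arbitrary, and no spin-wave, Born or string approximation is made. The width of this band is proved to be less than $3.8J$ on all large lattices, for both types of doping. In the thermodynamic limit the band is shown to obey an exact magnon-emission inequality, to be periodic under the shift by $(\pi,\pi)$, and to be no steeper than the magnon threshold of the undoped plane. The widths $(5.1-8.4)J$ given by the one-string variational ansatz are thereby excluded for the lowest band.

## I. Introduction

A carrier added to an insulating CuO$_2$ plane is commonly described by the $t$-$J$ model

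$$H_{t-J}=t\sum_{\langle ij\rangle,\alpha}\tilde c^\dagger_{i\alpha}\tilde c_{j\alpha}+J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j ,\qquad J>0, \tag{1}$$

with constrained fermions $\tilde c$. Belinicher, Chernyshev and Shubin [1] showed that the reduction of the three-band model adds further-neighbor and three-site terms,

$$H_{t'}=t'\!\sum_{\langle ij\rangle_2,\alpha}\tilde c^\dagger_{i\alpha}\tilde c_{j\alpha}+t''\!\sum_{\langle ij\rangle_3,\alpha}\tilde c^\dagger_{i\alpha}\tilde c_{j\alpha}+t^N\!\sum_{\langle ilj\rangle,\alpha}\tilde c^\dagger_{i\alpha}\tilde c_{j\alpha}\hat N_l+t^S\!\sum_{\langle ilj\rangle,\alpha\beta}\tilde c^\dagger_{i\alpha}\boldsymbol\sigma_{\bar\beta\bar\alpha}\tilde c_{j\beta}\cdot{\bf S}_l . \tag{2}$$

These terms move the carrier within one sublattice. With a one-string spin-polaron ansatz, Ref. [1] found that they widen the band to $(5.1-7.1)J$ for a hole and $(5.2-8.4)J$ for an electron.

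Later work points to a narrower band. Kane, Lee and Read [2] had argued that a carrier with energy above about $2J$ decays by emitting magnons. The authors of Ref. [1] then found such a cutoff for the model (1), (2) in the self-consistent Born approximation [3]. Diagonalization, Monte Carlo, parton and bond-operator studies of the pure and extended models [4–8] also give widths of order $J$. All these results rest on an approximation or on finite clusters. They even differ on whether the energies at ${\bf k}$ and ${\bf k}+{\bf Q}$, ${\bf Q}=(\pi,\pi)$, coincide [5].

On the rigorous side, emission thresholds are known for polarons coupled to *free* bosons [9]. For an interacting Bose gas the corresponding subadditivity of the spectrum was argued heuristically [10]. For the undoped antiferromagnet, Momoi [11] and Stringari [12] bounded the magnon energy in terms of the staggered magnetization. We know of no published proof of the cutoff for the model (1), (2) itself.

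The purpose of this paper is to give such a proof, with an explicit constant. Namely, we show that no choice of $t,t',t'',t^N,t^S$ makes the lowest band wider than $3.8J$. We also prove the emission inequality and the ${\bf Q}$-periodicity in the thermodynamic limit. Two published results on the undoped plane are used as input.

Section II describes the class of Hamiltonians and states this input. Section III contains the results and their proofs, and Sec. IV the conclusions. The spin algebra is carried out in two Appendices.

## II. Low-energy model

We set $J=1$ and work on an $L\times L$ torus with $L$ even and $N=L^2$. We write

$$h_{xy}={\bf S}_x\cdot{\bf S}_y,\qquad H_J=\sum_{\langle xy\rangle}h_{xy},\qquad \gamma=\tfrac12(\cos q_x+\cos q_y).$$

The lowest eigenvalue of $H_J$ is $E_0$.

For either type of doping, the site $X$ of the carrier has no spin. Let us place there an auxiliary spin 1/2 that travels with the carrier and interacts with nothing. This only doubles each level at each momentum. A hop from $X$ to $X'$ now becomes, up to a sign, $|X'\rangle\langle X|$ times the permutation of the spins at $X$ and $X'$. Hence the model (1), (2) takes the form

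$$H=H_J+K,\qquad K=\sum_{X,X'}|X'\rangle\langle X|\otimes K_{X'X}. \tag{3}$$

Here $K$ contains all the hopping and subtracts the four exchange bonds at $X$.

We need only the following properties. The operator $K$ is Hermitian and translation invariant. Its terms $K_{X'X}$ do not depend on $L$, vanish beyond a fixed distance, and act on spins within a fixed distance of $X$. The carrier may also have finitely many internal states, so an oxygen hole coupled to copper spins is included.

Let $E_L({\bf k})$ be the lowest eigenvalue of $H$ at total momentum ${\bf k}$, and let

$$W_L=\max_{\bf k}E_L({\bf k})-\min_{\bf k}E_L({\bf k}).$$

Two consequences of Eq. (3) will be used repeatedly.

First, $\|K\|=O(1)$ as $L\to\infty$. The commutator of $K$ with a lattice sum of bounded finite-range spin operators is again localized at the carrier and has norm $O(1)$. So in a nested commutator of such sums, replacing $H$ by $H_J$ makes an error $O(1)$.

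Second, a plane wave of the carrier times the ground state of $H_J$ gives $E_L({\bf k})\le E_0+\|K\|$. A lowest state at any momentum therefore satisfies

$$\langle H_J\rangle\le E_0+2\|K\| . \tag{4}$$

Its spin correlations are translation invariant. As $L\to\infty$ they converge along subsequences to an element of $\mathcal M$, the set of translation-invariant states of the infinite undoped plane with minimal energy per site.

Every $\rho\in\mathcal M$ is a ground state (Ref. [13], Theorem 6.2.58). Thus the excitation energy is a nonnegative operator on the Hilbert space built on $\rho$, and it commutes with translations. Let $\Sigma_\rho$ be the joint spectrum of momentum and excitation energy. We define the *magnon threshold* as

$$\omega({\bf q})=\sup_{\rho\in\mathcal M}\ \inf\{\nu:\ ({\bf q},\nu)\in\Sigma_\rho\}. \tag{5}$$

The supremum is taken because we do not assume that the undoped ground state is unique up to spin rotations.

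The first input is the certified variational bound of Chadha *et al.* [14]:

$$\lim_{L\to\infty}E_0/N\le-0.668047 . \tag{6}$$

The second is Néel order. For $\rho\in\mathcal M$, let $\mu_\rho$ be the positive measure on the Brillouin zone with Fourier coefficients $C({\bf r})=\rho(h_{0{\bf r}})$. Its total mass is $3/4$. Building on Ref. [14], Mishra and Senthilkumar (Ref. [15], Corollary 1.3) showed that the weight at ${\bf Q}$ is at least $0.00076$ per spin component. They state this for all minimizers averaged over spin rotations, the symmetries of the square and time reversal. The averaging does not change the scalar weight at ${\bf Q}$, so

$$\mu_\rho(\{{\bf Q}\})\ge\mu_0=0.00228\qquad\text{for all }\rho\in\mathcal M. \tag{7}$$

Both inputs rest on the computer-assisted certificates of Ref. [14]. Everything below can be checked by hand.

## III. Single-carrier energy spectrum

For every Hamiltonian (3) we prove the following statements.

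(i) For all sufficiently large $L$,

$$W_L<3.8\,J. \tag{8}$$

(ii) Every sequence of sizes has a subsequence along which $E_L({\bf k})-\min E_L$ converges uniformly to a function $\epsilon({\bf k})$. Each such limit obeys

$$\epsilon({\bf k}+{\bf q})\le\epsilon({\bf k})+\omega({\bf q})\qquad\text{for all }{\bf k},{\bf q}. \tag{9}$$

(iii) Each limit also obeys

$$\epsilon({\bf k}+{\bf Q})=\epsilon({\bf k}),\qquad |\epsilon({\bf k})-\epsilon({\bf k}')|\le\min(v,c)\,|{\bf k}-{\bf k}'|. \tag{10}$$

Here $v$ is a finite absolute constant, and $c=\limsup_{{\bf q}\to0}\omega({\bf q})/|{\bf q}|$ is the slope of the magnon threshold.

Let us begin with a variational principle for the largest increment of the band,

$$\Delta_L({\bf q})=\max_{\bf k}\,[E_L({\bf k}+{\bf q})-E_L({\bf k})].$$

This quantity is nonnegative and subadditive in ${\bf q}$. Let the maximum be attained at ${\bf k}_*$, and let $\psi$ be a lowest state there, with energy $E$. If an operator $\Omega$ adds momentum ${\bf q}$, then

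$$\langle[\Omega^\dagger,[H,\Omega]]\rangle=\langle\Omega\psi|H-E|\Omega\psi\rangle+\langle\Omega^\dagger\psi|H-E|\Omega^\dagger\psi\rangle .$$

The first term is at least $\Delta_L\|\Omega\psi\|^2$. By the choice of ${\bf k}_*$ we have $E_L({\bf k}_*-{\bf q})-E\ge-\Delta_L$, so the second term is at least $-\Delta_L\|\Omega^\dagger\psi\|^2$. Therefore

$$\Delta_L({\bf q})\,\langle[\Omega^\dagger,\Omega]\rangle\le\langle[\Omega^\dagger,[H,\Omega]]\rangle . \tag{11}$$

For a ground state this is the familiar commutator bound [16,17]. The choice of ${\bf k}_*$ extends it to the whole band. Both sides contain only commutators, so $K$ drops out at order $N$. For vector operators a sum over the three components is understood.

The same proof applies to the folded band $\tilde E_L({\bf k})=\min\{E_L({\bf k}),E_L({\bf k}+{\bf Q})\}$, with increment $\tilde\Delta_L$ and width $\tilde W_L=\max_{\bf q}\tilde\Delta_L$. In that case $\Omega$ may contain both momenta ${\bf q}$ and ${\bf q}+{\bf Q}$.

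We first bound $\tilde W_L$ by the cubic sum rule [17]. Take

$${\bf A}=\sum_{x\ {\rm even}}e^{i{\bf q}\cdot x}\,{\bf S}_x,\qquad {\bf B}=[H,{\bf A}],\qquad \boldsymbol\Omega={\bf A}+{\bf B}/w ,$$

where the sum runs over one sublattice and $w>0$. Define

$$M_1=\tfrac2N\langle[{\bf A}^\dagger,{\bf B}]\rangle,\qquad M_2=\tfrac2N\langle[{\bf B}^\dagger,{\bf B}]\rangle,\qquad M_3=\tfrac2N\langle[{\bf B}^\dagger,[H,{\bf B}]]\rangle .$$

Since $\psi$ is an eigenstate and $[{\bf A}^\dagger,{\bf A}]=0$, Eq. (11) reads

$$\tilde\Delta_L\,(2wM_1+M_2)\le w^2M_1+2wM_2+M_3 . \tag{12}$$

The state $\psi$ need not have the symmetry of the square. We therefore write $-\langle h_{xy}\rangle=f+\eta$ on horizontal bonds and $f-\eta$ on vertical ones. By Eqs. (4) and (6), $f\ge0.334$ for large $L$. Three consecutive spins satisfy $h_{12}+h_{23}\ge-1$, so $|\eta|\le\frac12-f\le0.166$.

Appendices A and B show that, uniformly in ${\bf q}$,

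$$M_1=8f+o(1),\qquad M_2=o(1), \tag{13}$$

$$M_3\le55.44-56f+(68.88-212f)\gamma^2+13|\eta|\,|\cos^2q_x-\cos^2q_y|+o(1). \tag{14}$$

Put $g=|\gamma|$. Then $|\cos^2q_x-\cos^2q_y|\le4g(1-g)$, and the bounds on $f$ and $\eta$ give

$$M_3\le36.736+8.632\,g-10.56\,g^2+o(1)\le38.501+o(1).$$

Since $14.41\times8\times0.334>38.503$, we have $M_3\le14.41\,M_1$ for large $L$. With $w^2=14.41$, Eq. (12) yields

$$\limsup_{L\to\infty}\tilde W_L\le\sqrt{14.41}<3.8 . \tag{15}$$

Néel order has not been used so far.

Next we show that the band is continuous in the limit. Put $n=439$, so that $(n+1)\mu_0>1$. Let ${\bf q}_L\to{\bf q}$ with $0<|{\bf q}|<\pi/n$. Pass to a subsequence on which $\Delta_L({\bf q}_L)$ tends to its upper limit and the states $\psi$ of Eq. (11) converge to some $\rho\in\mathcal M$. Set

$$b=\sup_{\bf r}|C({\bf r})(1-e^{i{\bf q}\cdot{\bf r}})| .$$

The weight $\mu_\rho(\{{\bf p}\})$ is the mean of $C({\bf r})e^{-i{\bf p}\cdot{\bf r}}$ over ${\bf r}$. Since $|1-e^{ij\theta}|\le j|1-e^{i\theta}|$, Eq. (7) gives

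$$\mu_\rho(\{{\bf Q}+j{\bf q}\})\ge\mu_0-jb .$$

The points with $j=0,\dots,n$ are distinct, and their total weight is at most $3/4$. Hence $b>b_0=1/[2n(n+1)]$.

Fix ${\bf r}$ with $|C({\bf r})(1-e^{i{\bf q}\cdot{\bf r}})|>b_0$, and take

$$\boldsymbol\Omega=\sum_xe^{i{\bf q}_L\cdot x}\,({\bf S}_x+z\,{\bf S}_x\times{\bf S}_{x+{\bf r}}),\qquad|z|=|{\bf q}| .$$

We have $\sum_\alpha[S^\alpha_x,({\bf S}_x\times{\bf S}_y)^\alpha]=2ih_{xy}$. So the part of $N^{-1}\langle[\boldsymbol\Omega^\dagger,\boldsymbol\Omega]\rangle$ linear in $z$ tends to $2\,{\rm Re}\,[2izC({\bf r})(1-e^{-i{\bf q}\cdot{\bf r}})]$. For a suitable phase of $z$,

$$N^{-1}\langle[\boldsymbol\Omega^\dagger,\boldsymbol\Omega]\rangle\ge4b_0|{\bf q}|-C_1|{\bf q}|^2-o(1),$$

$$N^{-1}\langle[\boldsymbol\Omega^\dagger,[H,\boldsymbol\Omega]]\rangle\le C_2|{\bf q}|^2+o(1).$$

The second bound holds because the double commutator is a Hermitian form in $\boldsymbol\Omega$, and each of its arguments supplies a factor $|{\bf q}|$. This factor is either $|z|$ or the difference of the phases across a bond, as in Eq. (A1). The constants $C_1,C_2$ are absolute, since every site enters only two of the cross products, whatever ${\bf r}$ is.

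By Eq. (11) there are absolute constants $v$ and $q_0$ such that

$$\limsup_{L\to\infty}\Delta_L({\bf q}_L)\le v|{\bf q}| \tag{16}$$

for $0<|{\bf q}|<q_0$. Subadditivity extends this to larger ${\bf q}$. It also covers ${\bf q}=0$: write ${\bf q}_L=({\bf q}_L+{\bf p}_L)-{\bf p}_L$ with ${\bf p}_L\to{\bf p}\ne0$, and then let ${\bf p}\to0$. The Arzelà–Ascoli argument now gives the uniform limits $\epsilon$ of statement (ii), each with Lipschitz constant at most $v$.

Let us turn to the emission inequality. Take lowest states $\psi$ at momenta ${\bf k}_L\to{\bf k}$, with energies $E$. Pass to a further subsequence on which they converge to $\rho\in\mathcal M$. Let $({\bf q},\nu)\in\Sigma_\rho$ and $\delta>0$.

Local operators form a core for the generator of the dynamics (Ref. [13], Theorem 6.2.4). Hence there is a local spin operator $O$ with $\rho(O^\dagger O)=1$ such that $\rho(Z^\dagger Z)<\delta^2$ for each of the three operators

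$$Z=[H_J,O]-\nu O,\qquad Z=U_jOU_j^\dagger-e^{-iq_j}O\quad(j=x,y).$$

Here $U_j=e^{-iP_j}$ are the unit translations. On the torus,

$$(H-E-\nu)\,O\psi=([H_J,O]-\nu O)\,\psi+[K,O]\,\psi .$$

The carrier occupies each site with probability $1/N$, and $[K,O]$ vanishes unless it is near the support of $O$. Thus $\|[K,O]\psi\|=O(N^{-1/2})$.

It follows that $O\psi$ is an approximate common eigenvector of the commuting operators $H,U_x,U_y$. So there is an exact eigenstate whose momentum and energy lie within $O(\delta)+o(1)$ of ${\bf k}+{\bf q}$ and $E+\nu$. Letting $L\to\infty$ and then $\delta\to0$, and using the continuity of $\epsilon$, we obtain $\epsilon({\bf k}+{\bf q})\le\epsilon({\bf k})+\nu$. This proves Eq. (9). Applying it $l$ times with momentum ${\bf q}/l$ and letting $l\to\infty$ gives the Lipschitz constant $c$ in Eq. (10).

For the periodicity we use the trial state of Horsch and von der Linden [18]. Let ${\bf n}_\Lambda$ be the staggered spin averaged over a square $\Lambda$. For any $\rho\in\mathcal M$, as $\Lambda$ grows,

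$$\rho({\bf n}_\Lambda^2)\to\mu_\rho(\{{\bf Q}\})\ge\mu_0,\qquad \|U_j{\bf n}_\Lambda U_j^\dagger+{\bf n}_\Lambda\|\to0,$$

$$\rho({\bf n}_\Lambda\cdot[H_J,{\bf n}_\Lambda])=\tfrac12\rho([{\bf n}_\Lambda,[H_J,{\bf n}_\Lambda]])=O(|\Lambda|^{-1}).$$

The excitation energy is nonnegative, so $({\bf Q},0)\in\Sigma_\rho$ and $\omega({\bf Q})=0$. Equation (9) at ${\bf k}$ and at ${\bf k}+{\bf Q}$ then gives $\epsilon({\bf k}+{\bf Q})=\epsilon({\bf k})$.

This holds for every subsequential limit, so $W_L-\tilde W_L\to0$. Together with Eq. (15), this proves Eq. (8) and completes the proof of (i)–(iii).

Let us compare with the earlier calculations. A variational band lies above $E_L({\bf k})$ at every momentum. If its width is $5.1J$ or more, as in Ref. [1], its top is at least $1.3J$ above the true lowest state of the same momentum. That part of the band can at best describe a resonance. The difference between the lowest energies at ${\bf k}$ and ${\bf k}+{\bf Q}$ seen on clusters [5] must vanish as $L\to\infty$.

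Equation (9) is expected to give a smaller number than Eq. (8). Monte Carlo magnon energies are $2.13J$ at $(\pi,0)$ and $2.40J$ at $(\pi/2,\pi/2)$ [19]. Suppose that the undoped ground state is unique up to rotations and that the latter value is the top of the magnon band. Then Eq. (9) limits both the width and the shift $|\epsilon(\pi,0)-\epsilon(\pi/2,\pi/2)|$ to about $2.4J$. This last figure depends on these two assumptions and is not proved here.

## IV. Conclusions

We have obtained exact constraints on the one-carrier spectrum of the generalized $t$-$t'$-$J$ model at the isotropic point. They hold for holes and electrons alike and for arbitrary finite-range hopping. The lowest band is narrower than $3.8J$. Its thermodynamic limits are periodic in the magnetic zone, and their increments are bounded by the magnon threshold. The cutoff proposed in Refs. [2,3] is thus a property of the model itself and does not depend on the Born approximation.

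The method does not locate the band minima and says nothing about the quasiparticle residue. It also leaves open whether different subsequences of sizes give the same limit $\epsilon$.

## Appendix A

Here we compute $M_1$, $M_2$ and $M_3$. By Sec. II we may replace $H$ by $H_J$, with errors $O(1/N)$.

Consider first ${\bf A}=\sum_xa_x{\bf S}_x$ with real $a_x$. Put $b_{xy}=a_x-a_y$ and $\ell_x=\sum_yb_{xy}$, and let a dot denote $i[H_J,\cdot\,]$. In sums over $x;y,z$ or $x;y,z,u$, the sites after the semicolon are distinct neighbors of $x$, taken in all orders. Then

$$\dot{\bf A}=\sum_{\langle xy\rangle}b_{xy}\,{\bf S}_y\times{\bf S}_x,\qquad \ddot{\bf A}=-\tfrac12\sum_x\ell_x{\bf S}_x+\sum_{x;y,z}b_{xy}(h_{xy}{\bf S}_z-h_{yz}{\bf S}_x). \tag{A1}$$

Define $\{xy|{\bf Z}\}=-i\sum_\alpha[({\bf S}_y\times{\bf S}_x)^\alpha,Z^\alpha]$, which is odd under $x\leftrightarrow y$. For distinct sites the spin-1/2 algebra gives

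$$\{14|{\bf S}_1\}=2h_{14},\qquad \{14|h_{23}{\bf S}_1\}=2h_{14}h_{23},\qquad \{24|h_{23}{\bf S}_1\}=h_{13}h_{24}-h_{12}h_{34},$$

$$\{12|h_{23}{\bf S}_1\}=\tfrac12h_{13},\qquad \{23|h_{23}{\bf S}_1\}=\tfrac12(h_{13}-h_{12}).$$

The first identity gives $[{\bf A},[H_J,{\bf A}]]=-2\sum_{\langle xy\rangle}b_{xy}^2h_{xy}$. The operator in $M_3$ is $\sum_{\langle xy\rangle}b_{xy}\{xy|\ddot{\bf A}\}$, which equals

$$\begin{aligned}
&-\sum_{\langle xy\rangle}b_{xy}(\ell_x-\ell_y)h_{xy}\\
&+\sum_{x;y,z}\left[b_{xy}^2(\tfrac12h_{yz}-h_{xz})-\tfrac12b_{xy}b_{xz}(h_{yz}+h_{xy})\right]\\
&-\sum_{x;y,z,u}b_{xy}b_{xu}(h_{xu}h_{yz}+h_{xz}h_{yu})\\
&+\sum_{1234}\left[b_{12}b_{23}(h_{23}h_{14}-h_{13}h_{24})-b_{12}b_{34}(h_{12}h_{34}+h_{23}h_{14})\right].
\end{aligned}\tag{A2}$$

The last sum runs over directed paths through four distinct sites.

The moments $M_1$ and $M_3$ are real. For complex $a_x$ they are therefore the sums of the results for ${\rm Re}\,a$ and ${\rm Im}\,a$. Take $a_x=e^{i{\bf q}\cdot x}$ on even sites and $a_x=0$ on odd ones. This gives $M_1=8f$.

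For $M_3$, fix an odd site 2. Let $\sum'$ run over the twelve ordered pairs $(1,3)$ of its neighbors, and put $s=\cos[{\bf q}\cdot(x_1-x_3)]$. Let ${\bf V}$ be the total spin of the three neighbors of site 3 other than 2. Define

$$Y_1=h_{23}\,{\bf S}_1\!\cdot\!{\bf V},\qquad Y_2=h_{13}\,{\bf S}_2\!\cdot\!{\bf V},\qquad Y_3=h_{12}\,{\bf S}_3\!\cdot\!{\bf V},$$

$$\Theta=\sum_z\left[h_{13}h_{2z}+\tfrac12(h_{23}h_{1z}+h_{12}h_{3z})\right],$$

where $z$ runs over the two remaining neighbors of site 2. By translation invariance, the four lines of Eq. (A2) contribute, per even site,

$$\begin{aligned}
&20f-\textstyle\sum's\langle h_{12}\rangle,\\
&30f+\tfrac12\textstyle\sum'\langle(1-s)h_{13}-s\,h_{12}\rangle,\\
&-\textstyle\sum'(1+s)\langle\Theta\rangle,\\
&\textstyle\sum'\langle(1-s)(Y_1+Y_3)+(1+s)(Y_2-Y_3-2Y_1)\rangle .
\end{aligned}$$

Adding them and using the symmetry of $s$ under $1\leftrightarrow3$, we get

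$$M_3=50f+{\sum}'\Big\langle(1-s)\big(Y_1+Y_3+\tfrac12h_{13}\big)+(1+s)\big(Y_2-Y_3-2Y_1-\Theta\big)-\tfrac34s(h_{12}+h_{23})\Big\rangle. \tag{A3}$$

As a check, the fully polarized state gives $-8(1+3\gamma^2)$. This is the mean cube of its exact one-magnon energies $-2(1\mp\gamma)$, as it should be.

It remains to treat $M_2$. We have

$$\sum_\alpha[({\bf S}_2\times{\bf S}_1)^\alpha,({\bf S}_2\times{\bf S}_3)^\alpha]=i\,{\bf S}_2\cdot({\bf S}_1\times{\bf S}_3).$$

So $M_2$ is a bounded combination of the chiralities $\langle{\bf S}_1\cdot({\bf S}_2\times{\bf S}_3)\rangle$ on two-step paths.

Let $G$ be the sum of $S_1^z({\bf S}_2\times{\bf S}_3)^z$ over all translates of one such path. In the $S^z$ basis, adding $\lambda G$ to $H_J$ leaves the diagonal unchanged. It changes at most $N$ elements in each row, from $\frac12$ to $\frac12\pm i\lambda/4$, of modulus at most $\frac12+\lambda^2/16$.

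Replacing all off-diagonal elements by minus their moduli cannot raise the lowest eigenvalue. For $H_J$ itself this replacement is a sublattice rotation. Hence

$$H_J+\lambda G\ge E_0-\lambda^2N/16 .$$

With $\lambda=\pm N^{-1/2}$, Eq. (4) gives $\langle G\rangle=O(N^{1/2})$. The other two spin components are treated in the same way. Thus $M_2=O(N^{-1/2})$, which completes Eq. (13).

## Appendix B

Following Anderson's cluster method [20], we bound Eq. (A3) by three operator inequalities:

$$\Theta\ge-\tfrac12, \tag{B1}$$

$$Y_1+Y_3+\tfrac12h_{13}\le\tfrac78-\tfrac98(h_{12}+h_{23})-\tfrac5{12}(h_{12}-h_{23})+\tfrac12{\bf S}_3\!\cdot\!{\bf V}, \tag{B2}$$

$$Y_2-Y_3-2Y_1\le\kappa+\tfrac52(h_{12}+h_{23})+\tfrac14(h_{12}-h_{23})+3\,{\bf S}_3\!\cdot\!{\bf V},\qquad\kappa=4.68 . \tag{B3}$$

For four spins, $h_{13}h_{2z}+h_{23}h_{1z}+h_{12}h_{3z}$ equals $\frac3{16}$, $-\frac5{16}$, $\frac{15}{16}$ at total spin 2, 1, 0. Also $h_{13}h_{2z}\ge-\frac3{16}$. Each of the two terms of $\Theta$ is therefore at least $-\frac14$, which proves Eq. (B1).

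In Eqs. (B2) and (B3), ${\bf V}$ has spin 3/2 or 1/2, and it suffices to treat spin 3/2. Indeed, both inequalities are affine in ${\bf V}$. Coupling a spin 3/2 to an auxiliary spin 1 and projecting on total spin 1/2 replaces ${\bf V}$ by $\frac53$ times a spin 1/2. Averaging over the states of ${\bf V}$ replaces it by zero. The spin-1/2 case is a convex combination of these two.

Let $F$ be the total spin of ${\bf S}_1,{\bf S}_2,{\bf S}_3,{\bf V}$. Let $R_2$ and $R_3$ denote the right side minus the left side of Eqs. (B2) and (B3).

For $F=0$ and $F=3$, all $h_{jk}=\frac14$, and ${\bf S}_i\cdot{\bf V}=-\frac54$ and $\frac34$, respectively. Then $R_2=\frac3{16}$ in both cases, while $R_3=1.555$ and $8.555$.

For $F=1$ and $F=2$ there are three multiplets. One, $e$, has the three spins in their quartet. The other two have them in a doublet. For $\{i,j,k\}=\{1,2,3\}$, let $m_i$ and $n_i$ be the doublet states in which the pair $jk$ is a singlet and a triplet. In the basis $(e,n_2,m_2)$,

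$$n_{1,3}=\big(0,-\tfrac12,\pm\tfrac{\sqrt3}2\big),\qquad m_{1,3}=\big(0,\tfrac{\sqrt3}2,\pm\tfrac12\big),\qquad h_{jk}=\tfrac14-|m_i\rangle\langle m_i| .$$

The operator ${\bf S}_i\cdot{\bf V}$ has a definite value $d$ on $m_i$. In the plane $(e,n_i)$ it takes both of its eigenvalues, $d$ and $d'$. By permutation symmetry,

$${\bf S}_i\cdot{\bf V}=d+(d'-d)|w_i\rangle\langle w_i|,\qquad w_i=\sqrt\xi\,e+\sqrt{1-\xi}\;n_i .$$

The weight $\xi$ follows from $\langle e|{\bf S}_i\cdot{\bf V}|e\rangle=\frac16[F(F+1)-\frac{15}2]$. One finds

$$(d,d',\xi)=(-\tfrac54,\tfrac34,\tfrac16)\ \text{ for }F=1,\qquad (d,d',\xi)=(\tfrac34,-\tfrac54,\tfrac12)\ \text{ for }F=2 .$$

Then $Y_i=\frac14{\bf S}_i\cdot{\bf V}-d\,|m_i\rangle\langle m_i|$, and substitution gives

$$R_2^{F=1}=\begin{pmatrix}\frac3{16}&0&-\frac{\sqrt{15}}{12}\\0&0&0\\-\frac{\sqrt{15}}{12}&0&\frac58\end{pmatrix},\qquad
R_2^{F=2}=\begin{pmatrix}\frac3{16}&0&\frac{\sqrt3}4\\0&3&-\frac{\sqrt3}3\\\frac{\sqrt3}4&-\frac{\sqrt3}3&\frac{13}8\end{pmatrix},$$

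$$R_3^{F=1}=\begin{pmatrix}\kappa-\frac{47}{24}&-\frac{17\sqrt5}{24}&-\frac{11\sqrt{15}}{24}\\-\frac{17\sqrt5}{24}&\kappa-\frac{35}{12}&\frac{19\sqrt3}{12}\\-\frac{11\sqrt{15}}{24}&\frac{19\sqrt3}{12}&\kappa\end{pmatrix},\qquad
R_3^{F=2}=\begin{pmatrix}\kappa+\frac38&\frac{17}8&\frac{11\sqrt3}8\\\frac{17}8&\kappa-\frac94&-\frac{3\sqrt3}4\\\frac{11\sqrt3}8&-\frac{3\sqrt3}4&\kappa\end{pmatrix}.$$

The first matrix is nonnegative because $\frac{15}{128}>\frac{15}{144}$. The second is positive because $\frac{13}8>1+\frac19$. The leading principal minors of the third exceed $2.7$, $2.2$, $0.11$, and those of the fourth exceed $5.0$, $7.7$, $0.89$. This proves Eqs. (B2) and (B3).

We now insert Eqs. (B1)–(B3) into Eq. (A3), where the weights $1\pm s$ are nonnegative. Put $\varphi=-\frac12\langle h_{12}+h_{23}\rangle$ and note that $\langle{\bf S}_3\cdot{\bf V}\rangle=-4f-\langle h_{23}\rangle$. Terms odd under $1\leftrightarrow3$ cancel in the sum, which leaves

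$$M_3\le50f+{\sum}'\left[(1-s)\big(\tfrac78-2f+\tfrac{11}4\varphi\big)+(1+s)\big(5.18-12f-2\varphi\big)+\tfrac32s\varphi\right].$$

The required sums are

$${\sum}'s=16\gamma^2-4,\qquad{\sum}'\varphi=12f,\qquad{\sum}'s\varphi=(16\gamma^2-4)f+4\eta(\cos^2q_x-\cos^2q_y).$$

They give Eq. (14).
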